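\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\mb}{\bar m}
\newcommand{\yb}{\bar y}

\title{The de Almeida--Thouless criterion is exact\\ for spin-one models of {\em inverse freezing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the de Almeida--Thouless (AT) condition is necessary and sufficient for the replica symmetric formula in the spin-one Ghatak--Sherrington and Blume--Emery--Griffiths--Capel spin glasses. The result holds at every temperature and crystal field, in a uniform or Gaussian external field, for nonnegative ferromagnetic and biquadratic couplings. Moreover, every AT-stable solution of the self-consistency equations gives a lower bound on the quenched pressure. No concentration of the overlap is assumed. The main tool is a comparison inequality which reduces an arbitrary spin to a two-valued one. It also gives an explicit sufficient condition for replica symmetry at every spin $S$.
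\end{abstract}

\section{Introduction}

A system shows {\em inverse freezing} when heating turns it into a glass. The standard mean field examples are spin glasses in which a crystal field $D$ favours the inactive state $s=0$: the Ghatak--Sherrington (GS) model \cite{GS,SS}, its versions with random fields \cite{M1,M2} or higher spin \cite{KH}, and the disordered Blume--Emery--Griffiths--Capel (BEGC) model \cite{CL}.

Albanese, Barra and Cirillo \cite{ABC} collected these models in one Hamiltonian. Assuming that the order parameters concentrate, they derived the replica symmetric (RS) and the one-step broken (1-RSB) pressures by Guerra interpolation. They also obtained the analogue of the AT condition \cite{AT}, whose violation makes the RS solution unstable. This leaves the converse open: when the AT condition holds, is the RS formula true?

For Ising spins, Toninelli \cite{Ton} proved necessity of the AT condition. Sufficiency was proved on parts of the phase diagram \cite{JT,BY}, for centred Gaussian fields \cite{Chen}, and finally for every uniform field by Lopatto \cite{Lop}; see \cite{KN,Lop2} for later refinements. Sufficiency is not a general principle, since it fails in some mixed $p$-spin models \cite{MS}.

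Less is known for the GS model. Panchenko \cite{Pan} proved the Parisi formula and characterized replica symmetry, at fixed self-overlap, by a one-parameter family of inequalities. He observed that for spin one the AT condition does {\em not} always imply these inequalities. Other rigorous work concerns high temperature \cite{Car,AX,SW,CF}.

The aim of this paper is to prove sufficiency for spin one, for all values of the crystal field. Three ingredients are used.
\begin{itemize}
\item In a Gaussian channel, the posterior variance of any spin decays no faster than that of a suitable two-valued spin (Lemma \ref{lem:two}).
\item The state in which all spins vanish has zero energy, so only solutions with nonnegative pressure matter. This excludes the dilute states for which the AT condition is misleading.
\item For the remaining states, the comparison reduces the problem to one-dimensional integrals that can be estimated by hand (Lemma \ref{lem:one}).
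\end{itemize}
The reduction to a one-spin inequality follows \cite{Pan,AC,JT}. From \cite{Lop} we take the idea of splitting into two cases, according to whether the mean cavity field is large or small compared with its variance. The Ising argument for the second case uses that the single-spin variance decreases with the modulus of the field. For spin one this is false at large $D$, which is the regime of inverse freezing.

\medskip
Section \ref{sec:model} defines the model and recalls its Parisi formula. Section \ref{sec:quenched} states the results (Sec.~\ref{sec:rs}), compares RS with broken trial states (Sec.~\ref{sec:rsb}) and proves the theorems (Sec.~\ref{sec:stab}). Section \ref{sec:concl} lists what remains open. The longer calculations are in the Appendices.

\section{The unified model and its Parisi formula}\label{sec:model}

\begin{definition}
Let $S\in\{\frac12,1,\frac32,\dots\}$ and $\Omega=\{-1+k/S:k=0,\dots,2S\}$. For $\boldsymbol s\in\Omega^N$ put $m_N=\frac1N\sum_is_i$, $Q_N=\frac1N\sum_is_i^2$ and
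\begin{equation}\label{H}
\mathcal H_N(\boldsymbol s)=-\frac1{\sqrt N}\sum_{i<j}g_{ij}s_is_j-\sum_ih_is_i+N\Big(DQ_N-\frac K2Q_N^2-\frac{J_0}2m_N^2\Big).
\end{equation}
Here $g_{ij}\sim\mathcal N(0,1)$ and $h_i\sim\mathcal N(h_0,\Delta^2)$ are independent, $\Delta\ge0$, $J_0\ge0$ and $D,K,h_0\in\mathbb R$. At inverse temperature $\beta>0$ the quenched pressure is
$\A=\lim_N\frac1N\E\log\sum_{\boldsymbol s}e^{-\beta\mathcal H_N(\boldsymbol s)}$.
\end{definition}

\begin{remark}
This is the Hamiltonian of \cite{ABC} with the standard normalization of the couplings and $J=1$. The choice $\Delta=0$ is a uniform field. The GS model is $S=1$, $K=0$, and the BEGC model is $S=1$ with general $K$.
\end{remark}

\begin{definition}\label{def:rs}
Given $(\mb,Q,q)$ with $0\le q\le Q$ and a standard Gaussian $Z$, set
\[
y=\beta\big(h_0+J_0\mb+\sqrt{q+\Delta^2}\,Z\big),\qquad
\lambda=\frac{\beta^2}2(Q-q)-\beta D+\beta KQ,\qquad
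w(y)=\sum_{s\in\Omega}e^{ys+\lambda s^2}.
\]
Let $\langle\cdot\rangle$ be the average over $s$ with weights $e^{ys+\lambda s^2}/w(y)$. Write $m=\langle s\rangle=(\log w)'$, $V=m'=\langle s^2\rangle-m^2$ and $V_*=\max_{y\in\mathbb R}V(y)$. The triple is a {\em solution} if
\begin{equation}\label{sc}
\mb=\E m,\qquad Q=\E\langle s^2\rangle,\qquad q=\E m^2 .
\end{equation}
Its {\em value} is
\begin{equation}\label{val}
\A^{\RS}(\mb,Q,q)=\E\log w-\frac{\beta^2}4(Q^2-q^2)-\frac{\beta K}2Q^2-\frac{\beta J_0}2\mb^2 .
\end{equation}
It is {\em stable} if it satisfies the AT condition
\begin{equation}\label{AT}
\beta^2\,\E V^2\le1 .
\end{equation}
\end{definition}

There can be several solutions. The Parisi functional says how to choose among them.

\begin{definition}
Let $\mb,\ell\in\mathbb R$ and $Q\in[\min_\Omega s^2,1]$. For a nondecreasing step function $\zeta:[0,Q]\to[0,1]$, let $\Phi$ solve
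\[
\partial_t\Phi+\frac{\beta^2}2\big(\partial_y^2\Phi+\zeta(t)(\partial_y\Phi)^2\big)=0,\qquad
\Phi(Q,y)=\phi(y,\ell):=\log\sum_{s\in\Omega}e^{ys+\ell s^2}.
\]
With $y_0=\beta(h_0+J_0\mb+\Delta Z)$, put
\[
F(\mb,Q;\zeta,\ell)=\E\Phi(0,y_0)-\ell Q-\frac{\beta^2}2\int_0^Qt\zeta(t)\,dt+\beta\Big(\frac K2Q^2-DQ-\frac{J_0}2\mb^2\Big).
\]
Writing $\zeta_q=\mathbf 1_{[q,Q]}$, define
\[
\cP(\mb,Q)=\inf_{\zeta,\ell}F,\qquad
\cR(\mb,Q)=\inf_{q,\ell}F(\mb,Q;\zeta_q,\ell),\qquad
\A_*^{\RS}=\sup_{\mb,Q}\cR(\mb,Q).
\]
A solution is {\em exact} if $\cP(\mb,Q)=\A^{\RS}(\mb,Q,q)$.
\end{definition}

The value \eqref{val} equals $F(\mb,Q;\zeta_q,\beta KQ-\beta D)$. So a solution is exact when no amount of replica symmetry breaking lowers its value. The number $\A_*^{\RS}$ is the RS prediction for the pressure, as in \cite[Section 2.1]{Pan}.

We use the following published result. For $J_0=K=D=0$ and every $Q$,
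\begin{equation}\label{shell}
\lim_{\varepsilon\downarrow0}\lim_{N\to\infty}\frac1N\E\log\sum_{|Q_N-Q|\le\varepsilon}e^{-\beta\mathcal H_N}=\cP(0,Q),
\end{equation}
where the inner limit may be read as either $\liminf$ or $\limsup$. For $\Delta=0$ this is \cite[Theorem 1]{Pan}. For $\Delta>0$ it is contained in the extension \cite{MP} to Gaussian external fields indexed by a Ruelle cascade, taking the trivial cascade.

\begin{proposition}\label{prop:parisi}
$\A=\max_{\mb,Q}\cP(\mb,Q)$. In particular $\A\le\A_*^{\RS}$.
\end{proposition}
\begin{proof}
We have $m_N^2/2=\max_{\mb}(\mb m_N-\mb^2/2)$, and restricting $\mb$ to a grid of mesh $\varepsilon$ in $[-1,1]$ costs $O(\varepsilon^2)$. Cover the range of $Q_N$ by finitely many short intervals and apply \eqref{shell} with mean field $h_0+J_0\mb$. By Gaussian concentration, the pressure of a finite sum of partition functions is asymptotically the largest of their pressures. Refining the grid and the cover gives the formula. After rescaling $t$ to $[0,1]$, $\cP$ is an infimum of continuous functions. It is independent of $\mb$ if $J_0=0$ and tends to $-\infty$ with $|\mb|$ otherwise. Hence the maximum is attained.
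\end{proof}

\section{The quenched free energy}\label{sec:quenched}

\subsection{Replica symmetric scenario}\label{sec:rs}

\begin{theorem}\label{thm:main}
Let $S=1$, $K\ge0$ and $J_0\ge0$. For all $\beta>0$, $D,h_0\in\mathbb R$ and $\Delta\ge0$:
\begin{itemize}
\item[(i)] A solution with nonnegative value is exact if and only if it is stable.
\item[(ii)] Every stable solution satisfies $\A^{\RS}(\mb,Q,q)\le\A$.
\item[(iii)] The RS formula $\A=\A_*^{\RS}$ holds if and only if $\A_*^{\RS}$ is the value of a stable solution. Otherwise $\A<\A_*^{\RS}$.
\end{itemize}
\end{theorem}

The second theorem needs no sign condition on $K$ or on the value. For $S=1$ we call $a=2e^\lambda$ the {\em activity}, and we set
\[
a_0=\frac{3-\sqrt3}6=0.2113\ldots,\qquad\text{so that } a_0(1-a_0)=\frac16 .
\]

\begin{theorem}\label{thm:general}
For every $S$ and $K$, an unstable solution is not exact. A stable solution is exact in each of the following cases:
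\begin{itemize}
\item[(i)] $\beta^2V_*(Q-q)\le3/2$;
\item[(ii)] $S=1$ and $a\ge a_0$.
\end{itemize}
\end{theorem}

\begin{remark}
For $J_0=0$, formula \eqref{shell} shows that the value of an exact solution is the true pressure of the configurations with $Q_N\approx Q$. Thus Theorem \ref{thm:main}(i) also covers branches that are not the equilibrium one. Some condition on the value is needed. Panchenko's numerical example \cite[Section 2.1]{Pan}, with zero field, $Q=0.05$ and $\beta=17.5$, is stable but not exact. At $K=0$ its value $-\log(1-Q)-\beta^2Q^2/4$ is negative.
\end{remark}

We now specialize to the individual models, beginning with the Ising case as a check.

\begin{corollary}[Sherrington--Kirkpatrick]
For $S=1/2$ and $J_0=0$, a stable solution with $\beta^2(1-q)\le3/2$ gives the pressure.
\end{corollary}

Here $Q=V_*=1$. In a uniform field this lies between the region $\beta^2(1-q)\le1$ of \cite{BY} and the complete Ising result \cite{Lop}.

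\begin{corollary}[GS and BEGC]\label{cor:GS}
For $S=1$ and $K\ge0$, in a uniform or Gaussian field, $\A=\A_*^{\RS}$ if and only if $\A_*^{\RS}$ is the value of a solution with
\[
\beta^2\,\E\left[\frac{a(a+\cosh y)}{(1+a\cosh y)^2}\right]^2\le1 .
\]
If $J_0=0$, the same holds for the bimodal field $p\,\delta_{h_0}+(1-p)\delta_{-h_0}$ of \cite{M2}.
\end{corollary}

The bracket is $V(y)$. The bimodal field reduces to the uniform one by the gauge transformation $s_i\mapsto\operatorname{sign}(h_i)s_i$, which preserves the law of the couplings.

\begin{corollary}[Katayama--Horiguchi]
For any $S$, if $\A_*^{\RS}$ is the value of a stable solution with $\beta^2V_*(Q-q)\le3/2$, then $\A=\A_*^{\RS}$.
\end{corollary}

\subsection{Broken replica symmetry scenario}\label{sec:rsb}

We recall the control representation of \cite{AC}. Let $B$ be a Brownian motion independent of $y_0$, and let $\alpha$ be an adapted process with $|\alpha|\le1$. It\^o's formula gives
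\begin{equation}\label{control}
\E\Phi(0,y_0)\ge\E\Big[\phi\Big(y_0+\beta^2\!\int_0^Q\!\zeta\alpha\,dt+\beta B_Q,\ \ell\Big)-\frac{\beta^2}2\int_0^Q\!\zeta\alpha^2dt\Big].
\end{equation}
Equality holds for the feedback control $\alpha_t=\partial_y\Phi$, evaluated along the controlled path. This control is a martingale.

Fix a solution. For $\gamma\ge0$ define $w_\gamma,m_\gamma,V_\gamma$ as in Definition \ref{def:rs}, with $\lambda$ replaced by $\lambda-\gamma/2$. Let
\[
dY_\gamma=m_\gamma(Y_\gamma)\,d\gamma+dB_\gamma,\qquad Y_0=y .
\]
The function $w_\gamma$ and its $y$-derivatives solve the backward heat equation. Therefore $\langle s\rangle$ and $\langle s^2\rangle$ are martingales along $Y$. Also
\begin{equation}\label{Veq}
\partial_\gamma V_\gamma+\tfrac12V_\gamma''+m_\gamma V_\gamma'+V_\gamma^2=0,\qquad\text{so}\qquad
d\,V_\gamma(Y_\gamma)=-V_\gamma^2\,d\gamma+V_\gamma'\,dB_\gamma .
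\end{equation}

The next lemma is a form of the criteria in \cite[Theorem 3]{Pan} and \cite{JT}. Its second half is the argument of \cite{Ton}, also used in \cite{ABC}.

\begin{lemma}\label{lem:red}
Put $M=\beta^{-2}$. A stable solution is exact if
\begin{equation}\label{goal}
\E V(y)-\E V_\gamma(Y_\gamma)\le M\gamma\qquad\text{for all }\gamma\ge0 .
\end{equation}
An unstable solution is not exact.
\end{lemma}

\begin{proof}
Let $\alpha$ be the optimal control for $(\zeta_q,\ell_*)$, where $\ell_*=\beta KQ-\beta D$, and put $\Gamma(t)=\E\alpha_t^2$. For $t\le q$, $\alpha_t$ is the conditional expectation of $m(y)$ at time $t$. As in \cite{Lop}, the Gaussian Poincar\'e inequality gives $q-\Gamma(t)\le\beta^2(q-t)\E V^2$. For a stable solution this means $\Gamma(t)\ge t$ on $[0,q]$. For $t\ge q$ and $\gamma=\beta^2(t-q)$ we have $\alpha_t=m_\gamma(Y_\gamma)$, so
\[
\Gamma(t)-q=\E V(y)-\E V_\gamma(Y_\gamma).
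\]
Thus \eqref{goal} gives $\Gamma(t)\le t$ on $[q,Q]$.

Use this same $\alpha$ in \eqref{control} for an arbitrary pair $(\zeta,\ell)$. Bound the jointly convex function $\phi$ from below by its tangent plane at the endpoint of the RS path. There $\partial_y\phi=\alpha_Q$ and $\E\partial_\ell\phi=Q$. Since $\E\alpha_Q\alpha_t=\Gamma(t)$,
\[
F(\mb,Q;\zeta,\ell)-\A^{\RS}(\mb,Q,q)\ge\frac{\beta^2}2\int_0^Q(\zeta-\zeta_q)(\Gamma(t)-t)\,dt\ge0 .
\]

If the solution is unstable, \eqref{Veq} gives $\Gamma'(q+)=\beta^2\E V^2>1$. So $\Gamma(t)>t$ on some $(q,t_1]$ with $t_1<Q$. Take the 1-RSB function $\zeta=\theta\mathbf 1_{[q,t_1)}+\mathbf 1_{[t_1,Q]}$ and put $\gamma_1=\beta^2(t_1-q)$. Up to a constant,
\[
F=\frac1\theta\,\E\log\E_B\,w_{\gamma_1}(y+B_{\gamma_1})^\theta-\frac{\beta^2\theta}4(t_1^2-q^2).
\]
At $\theta=1$, the derivative of the first term is $\E[\Lambda\log\Lambda]$ with $\Lambda=w_{\gamma_1}(y+B_{\gamma_1})/w(y)$. By Girsanov's theorem this equals $\frac{\beta^2}2\int_q^{t_1}\Gamma\,dt$. Hence $\partial_\theta F>0$ at $\theta=1$, and a slightly smaller $\theta$ lowers $F$.
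\end{proof}

\subsection{Stability of the RS picture}\label{sec:stab}

It remains to derive \eqref{goal} from \eqref{AT}. For $U\in\mathbb R$ put
\[
X=4\sinh^2\frac U2,\qquad\chi=\frac U{\sinh U},\qquad j_X(\omega)=\frac1{1+\omega X}-\chi .
\]
For $n\in[0,1]$ and $f_n(U)=(1-n+ne^U)^{-1}$, direct calculation gives
\begin{equation}\label{sym}
\frac1{1+n(1-n)X}=\frac{f_n(U)+e^{-U}f_n(-U)}{1+e^{-U}} .
\end{equation}
Integrating over $n$, and using the symmetry $n\mapsto1-n$, we get
\begin{equation}\label{jzero}
\int_0^{1/2}j_X\big(n(1-n)\big)\,dn=0 .
\end{equation}
The function $j_X$ is convex and decreasing, and the average of $n(1-n)$ is $1/6$. By Jensen's inequality,
\begin{equation}\label{jsix}
j_X(\omega)\le0\qquad\text{for }\omega\ge1/6 .
\end{equation}

\begin{lemma}[Comparison with a two-valued spin]\label{lem:two}
Let the spin have any finitely supported law that is not a point mass, and let $y$ have any law. Put $u=\E V$ and $\omega=V(y)/(4V_*)$. If $\E V^2\le M$, then \eqref{goal} follows from either of the conditions
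\[
\text{\rm(A)}\quad 2V_*u\le3M,\qquad\qquad
\text{\rm(B)}\quad\E\big[\omega^2j_X(\omega)\big]\le0\ \text{ for all }X\ge0 .
\]
\end{lemma}

\begin{proof}
{\em Step 1: a bound on the third cumulant.} Cauchy--Schwarz for the covariance of $s$ and $(s-m)^2$ gives Pearson's inequality
\begin{equation}\label{pearson}
V''+2V^2\ge V'^2/V .
\end{equation}
It holds for every $V_\gamma$. As $|y|\to\infty$, $V_\gamma(y)\to0$ locally uniformly in $\gamma$, so the maximum over $y$ is attained in a compact set. At a maximum point, \eqref{Veq} and \eqref{pearson} give $\partial_\gamma V_\gamma\le0$. Hence $\max V_\gamma\le V_*$ for all $\gamma$.

Next,
\[
\Big(\frac{V'^2}{V^2}+4V\Big)'=\frac{2V'}{V^2}\Big(V''+2V^2-\frac{V'^2}V\Big),
\]
so $V'^2/V^2+4V$ is nondecreasing in the direction in which $V$ increases. Move in this direction to the first critical point of $V$, where the expression is at most $4V_*$. This proves, for every $\gamma$,
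\begin{equation}\label{third}
V_\gamma'^2\le4V_\gamma^2\,(V_*-V_\gamma).
\end{equation}
Use the time $\tau=4V_*\gamma$ and put $\omega_\tau=V_\gamma(Y_\gamma)/(4V_*)\in(0,\frac14]$. By \eqref{Veq} and \eqref{third}, this process has drift $-\omega^2$ and quadratic variation rate at most $\omega^2(1-4\omega)$.

{\em Step 2: the two-valued spin.} Let $s\in\{0,1\}$ have prior mean $n$ and be observed through $\tau s+B_\tau$. Its posterior mean solves $dn_\tau=n_\tau(1-n_\tau)\,dB_\tau$. Given $s=1$, the log-odds increase by $U\sim\mathcal N(\tau/2,\tau)$. So the mean posterior variance is $n(1-n)\,\E_Uf_n(U)$. The density of $U$ at $-U$ is $e^{-U}$ times its density at $U$. Hence, by \eqref{sym}, the mean posterior variance equals $e(\tau,n(1-n))$, where
\[
e(\tau,\omega)=\E_U\frac{\omega}{1+\omega X}.
\]
This function is concave in $\omega$, and the Kolmogorov equation of $n_\tau$ reads
\[
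\partial_\tau e=-\omega^2\partial_\omega e+\tfrac12\omega^2(1-4\omega)\partial_\omega^2e .
\]
By Step 1 and concavity, $t\mapsto e(\tau-t,\omega_t)$ is a submartingale on $[0,\tau]$. Therefore $\E\omega_\tau\ge\E\,e(\tau,\omega)$, that is,
\begin{equation}\label{compare}
\E V(y)-\E V_\gamma(Y_\gamma)\le4V_*\,\E_U\Big[X\,\E\frac{\omega^2}{1+\omega X}\Big].
\end{equation}

{\em Step 3.} The same symmetry of $U$ gives $\E_U[X\chi]=2\E_U[U\tanh(U/2)]=2\E_UU=\tau$. Put $M'=M/(4V_*)^2$, so that $\E\omega^2\le M'$. By \eqref{compare}, it suffices to show $\E[\omega^2/(1+\omega X)]\le M'\chi$ for all $X$. Under (B) this is immediate. Condition (A) says $\E\omega\le6M'$. Jensen's inequality for the law weighted by $\omega$, followed by \eqref{jsix}, then gives
\[
\E\frac{\omega^2}{1+\omega X}\le\Big(\frac1{\E\omega^2}+\frac X{\E\omega}\Big)^{-1}\le\frac{M'}{1+X/6}\le M'\chi .\qedhere
\]
\end{proof}

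\begin{remark}
The constant in (A) is optimal. Take $s\in\{0,1\}$ with mean $n$, $y=0$ and $M=V^2$. Then (A) reads $n(1-n)\ge1/6$. By \eqref{Veq}, the derivative of $\E V_\gamma^2$ at $\gamma=0$ is $V^2(1-6n(1-n))$, so \eqref{goal} fails when $n(1-n)<1/6$. The same threshold is known in asymmetric community detection \cite{CLM}.
\end{remark}

\begin{lemma}[Spin one]\label{lem:one}
Let $w=1+a\cosh y$ with $a>0$, and let $y\sim\mathcal N(\yb,\sigma^2)$ with $\sigma\ge0$. Put $Q=\E\langle s^2\rangle$, $q=\E m^2$ and $u=Q-q$. Suppose that
\begin{equation}\label{hyp12}
\E V^2\le M,\qquad q\le\sigma^2M .
\end{equation}
If $a<a_0$, suppose also that
\begin{equation}\label{hyp3}
u\,(Q+q)\le4M\,\E\log w .
\end{equation}
Then {\rm(A)} or {\rm(B)} holds.
\end{lemma}

\begin{lemma}\label{lem:max}
Let $S=1$. If $\A=\A_*^{\RS}$, then this number is the value of an exact solution.
\end{lemma}

These two lemmas are proved in Appendices \ref{app:one} and \ref{app:max}.

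\begin{proof}[Proof of Theorem \ref{thm:general}]
The first claim is in Lemma \ref{lem:red}. For a stable solution, $\E V^2\le M$ and $u=Q-q$, so the assumption in (i) is (A). Moreover $\sigma^2=\beta^2(q+\Delta^2)\ge q/M$, so \eqref{hyp12} holds. In case (ii), Lemma \ref{lem:one} then gives (A) or (B). Lemmas \ref{lem:two} and \ref{lem:red} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Since $K,J_0\ge0$, a nonnegative value in \eqref{val} implies $\E\log w\ge\beta^2(Q^2-q^2)/4$, which is \eqref{hyp3}. A stable solution also satisfies \eqref{hyp12}. Lemmas \ref{lem:one}, \ref{lem:two} and \ref{lem:red} show that it is exact. The converse is in Lemma \ref{lem:red}.

(ii) The configuration $\boldsymbol s=0$ has zero energy, so $\A\ge0$. This settles solutions with negative value. For the others, (i) and Proposition \ref{prop:parisi} give $\A^{\RS}(\mb,Q,q)=\cP(\mb,Q)\le\A$.

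(iii) If $\A_*^{\RS}$ is the value of a stable solution, (ii) gives $\A_*^{\RS}\le\A$, and Proposition \ref{prop:parisi} gives the reverse inequality. The converse follows from Lemmas \ref{lem:max} and \ref{lem:red}.
\end{proof}

\section{Conclusions and outlooks}\label{sec:concl}

For spin one and $K,J_0\ge0$, the AT condition decides whether the RS formula is correct, in any uniform or Gaussian field and at any crystal field. In particular, a branch of solutions with nonnegative pressure stays exact up to its AT line. No discontinuous 1-RSB transition at fixed self-overlap can occur before that line.

Three questions are not settled here. First, when the RS prediction comes from an unstable solution, we only know that $\A$ lies below it and is at least the value of every stable solution. Locating a first-order transition between a stable branch and the glass requires the broken solution itself. Second, for $S>1$ we have only the sufficient condition of Theorem \ref{thm:general}(i). Criterion (B) holds for every spin and is a natural starting point there. Third, Lemma \ref{lem:one} uses the Gaussian form of the cavity field, so general random fields need another argument.

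\appendix

\section{Proof of Lemma \ref{lem:one}}\label{app:one}

By symmetry take $\yb\ge0$. Put
\[
c=1-a^2,\qquad\rho=\frac a{1+a},\qquad n=n(y)=\frac{a^2+a\cosh y}{1+a\cosh y},\qquad b=\frac23V_* .
\]
As $y$ goes from $0$ to $\infty$, $n$ moves monotonically from $a$ to $1$. Direct differentiation and substitution give
\begin{gather}
V=\frac nw,\qquad n'=(1-n)m,\qquad V'=-\frac{(2n-1)m}w,\qquad\frac mn=\frac{\sinh y}{a+\cosh y},\label{id1}\\
\frac cw=1-n,\qquad cV=n(1-n),\qquad cm^2=n^2-a^2,\qquad c\langle s^2\rangle=n-a^2 .\label{id2}
\end{gather}
Thus $V(0)=\rho$. If $a\ge\frac12$, then $V$ decreases on $y>0$ and $V_*=\rho$. If $a<\frac12$, then $V$ increases until $n=\frac12$ and decreases afterwards; in this case $V_*=1/(4c)$ and $\omega=n(1-n)$. In particular $b\le\rho$ whenever $a\ge a_0$.

We repeatedly use the following {\em crossing rule}. Suppose $G\ge G_0\ge0$ where $f<0$, and $G\le G_0$ where $f>0$. Then $\int Gf\le G_0\int f$.

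\medskip
\noindent{\bf Step 0: the use of \eqref{hyp3}.} Let $a<a_0$. By \eqref{id2} and $\log c\le-a^2$,
\[
\log w-\frac{3c}2\big(\langle s^2\rangle+m^2\big)\le\Psi(n):=-\log(1-n)-\frac32(n+n^2)+2a^2 .
\]
If $\E\Psi\le0$, then \eqref{hyp3} gives $u\le6cM$, which is (A). The derivative $\Psi'$ is convex with $\Psi'(0)<0$, and $\Psi(a)\le-a/2+3a^2/2<0$. So $\Psi$ changes sign exactly once on $[a,1)$, from negative to positive.

If $\sigma=0$, then $q=0$ and hence $y=0$. For $a<a_0$, (A) follows from $\Psi(a)<0$. For $a\ge a_0$, it follows from $M\ge\rho^2\ge bu$.

From now on $\sigma>0$ and (A) fails, that is,
\begin{equation}\label{fail}
M<bu,\qquad\text{and therefore}\qquad u<b,\qquad q<\sigma^2bu .
\end{equation}
We must prove (B). Put $\kappa=\yb/\sigma^2$. The density of $|y|$ is $p(y)\propto e^{-y^2/2\sigma^2}\cosh\kappa y$, so
\[
k(y):=-(\log p)'(y)=y/\sigma^2-\kappa\tanh\kappa y .
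\]
The function $k$ is convex on $[0,\infty)$ and $k(0)=0$. For $a<1$ we also use
\[
g_+=p\sqrt{\frac{1-n}n},\qquad g_-=p\sqrt{\frac n{1-n}},\qquad(\log g_\pm)'=-k\mp\frac m{2n}.
\]

\medskip
\noindent{\bf Step 1: a bound on $\kappa$ for $a\ge a_0$.} Let $\kappa_0^2=\rho$ if $a\ge1$, and $\kappa_0^2=\frac14$ if $a<1$. We claim that
\begin{equation}\label{tilt}
\kappa^2\le\kappa_0^2+\sigma^{-2}.
\end{equation}
Let $\mu(x)$ and $u(x)=\mu'(x)$ be the means of $m$ and $V$ under $\mathcal N(x,\sigma^2)$. Since $u<b\le V(0)$, the function $V-u$ changes sign once on $y>0$, from positive to negative. For $0\le x\le\yb$ the ratio $\cosh(xy/\sigma^2)/\cosh(\kappa y)$ is nonincreasing in $y>0$. The crossing rule gives $u(x)\ge u$, and hence $\mu(\yb)\ge\yb u$. Also $\operatorname{Cov}(m,y)=\sigma^2u$, so $\operatorname{Var}m\ge\sigma^2u^2$.

If \eqref{tilt} were false, we would get
\[
q\ge u^2(\yb^2+\sigma^2)\ge\sigma^2u^2(2+\kappa_0^2\sigma^2).
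\]
With \eqref{fail} this gives $\kappa_0^2\sigma^2u<b-2u$, and then
\[
\kappa_0^2\,q<b\,(b-2u).
\]
For $a\ge1$ this says $q<\frac23(\frac23\rho-2u)<\rho-u$. But $\langle s^2\rangle\ge\rho$ implies $q\ge\rho-u$. For $a<1$ we have $b\le\frac13$, so $q<\frac49(1-2u/b)\le1-u/\rho$. But $V=\frac n{1+n}(1-m^2)\ge\rho(1-m^2)$ implies $q\ge1-u/\rho$. Both cases are contradictory, which proves \eqref{tilt}.

Since $\partial_\kappa(\kappa\tanh\kappa y)\le2\kappa y$, \eqref{tilt} implies $-k(y)\le\kappa_0\tanh\kappa_0y$ for $y\ge0$. This has two consequences.
\begin{itemize}
\item If $a\ge1$, then $p/w$ is nonincreasing. Indeed $m'\ge\rho-m^2$ gives $m\ge\sqrt\rho\tanh(\sqrt\rho\,y)$.
\item If $a_0\le a<1$, then $g_+$ is nonincreasing. Indeed $m/n\ge\tanh(y/2)$.
\end{itemize}

\medskip
\noindent{\bf Step 2: the case $a\ge\frac12$.} Write $\omega=\nu(1-\nu)$ with $\nu\in(0,\frac12]$, so that $1-2\nu=\sqrt{1-V/\rho}$ and $\nu$ decreases in $y$. Then $\E[\omega^2j_X(\omega)]=\int_0^{1/2}r\,j_X(\nu(1-\nu))\,d\nu$. Using $\rho-V=m^2(n+a-1)/(n+a)$ and \eqref{id1},
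\[
r\ \propto\ \frac{p\,V^2\sqrt{\rho-V}}{|V'|}=\frac pw\cdot\frac{n^2}{2n-1}\Big(1-\frac1{n+a}\Big)^{1/2}.
\]
By \eqref{jzero} and the crossing rule, (B) follows if $r$ is nonincreasing in $y$.

For $a\ge1$ all three factors are nonincreasing, because $n\ge1$ is nonincreasing. For $\frac12\le a<1$, $n$ increases in $y$, and $r/g_+$ is proportional to
\[
n^{5/2}(1-n)^{1/2}(2n-1)^{-1}\Big(1-\frac1{n+a}\Big)^{1/2}.
\]
Since $2(n+a)(n+a-1)\ge2n-1$, its logarithmic derivative in $n$ is at most
\[
\frac5{2n}-\frac1{2-2n}-\frac1{2n-1}.
\]
The two subtracted fractions add up to at least $4$, and to at least $5$ when $n\le\frac58$. So the expression is nonpositive, and (B) holds.

\medskip
\noindent{\bf Step 3: two halves, for $a<\frac12$.} Let $y_*>0$ be the point where $n=\frac12$, and put $r_0(n)=n^{1/2}(1-n)^{3/2}$. Changing variables from $y$ to $n$ gives $\E[\omega^2j_X(\omega)]=\sqrt c\,(I_-+I_+)$, where
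\[
I_-=\int_a^{1/2}g_-\,\frac{n\,r_0(n)}{\sqrt{n^2-a^2}}\,j_X\,dn,\qquad
I_+=\int_{1/2}^1g_+\,\frac{n\,r_0(1-n)}{\sqrt{n^2-a^2}}\,j_X\,dn,
\]
and $j_X$ is evaluated at $n(1-n)$. Lemma \ref{lem:int} below states that
\begin{equation}\label{ref}
\int_a^{1/2}\frac{n\,r_0(n)}{\sqrt{n^2-a^2}}\,j_X\,dn\le0\qquad\text{for }0\le a<a_0 .
\end{equation}
The factor $n/\sqrt{n^2-a^2}$ decreases in $n$. The crossing rule therefore gives:
\begin{itemize}
\item $I_+\le0$ if $g_+$ is nonincreasing on $[y_*,\infty)$, by \eqref{ref} with $a=0$;
\item $I_-\le0$ if $a<a_0$ and $g_-$ is nondecreasing on $[0,y_*]$.
\end{itemize}
If $a_0\le a<\frac12$, then $I_+\le0$ by Step 1, and $I_-\le0$ by \eqref{jsix}. So (B) holds.

In the remaining steps $a<a_0$. Put $m_*=m(y_*)$ and define $L>0$ by $\cosh L=1/a$. We have $\cosh y_*=(1-2a^2)/a$ and $m_*^2=(\frac14-a^2)/c$. Hence
\begin{equation}\label{num}
a^2<0.0447,\qquad m_*>0.46,\qquad y_*>2.14,\qquad L>2.23,\qquad0<L-y_*\le\frac{2a}{\sinh y_*}<0.11 .
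\end{equation}
By \eqref{id1}, $m/n$ is increasing, concave and less than $1$ on $y\ge0$.

\medskip
\noindent{\bf Step 4: $I_+\le0$.} If $\yb\le y_*+m_*\sigma^2$, then for $y\ge y_*$
\[
-k(y)\le\frac{\yb-y}{\sigma^2}\le m_*\le\frac m{2n},
\]
so $g_+$ is nonincreasing there. We show that the opposite case $\yb>y_*+m_*\sigma^2$ contradicts \eqref{fail}.

Let $\varsigma(x)=1/(1+e^{-x})$. The factorization $w\propto(1+e^{y-L})(1+e^{-y-L})$ gives $m(y)=\varsigma(y-L)-\varsigma(-y-L)$. Since $\yb>L-0.11$ and $\varsigma'\le\frac14$, we have $\E\varsigma(y-L)>0.47$. Since $\varsigma(x)\le e^{0.9x}$,
\[
\E\varsigma(-y-L)\le e^{-0.9(\yb+L)+0.405\sigma^2}\le e^{-0.9(y_*+L)}<0.02 .
\]
Hence $\mu:=\mu(\yb)>0.45$, in the notation of Step 1.

The function $\varsigma'$ is even and unimodal, so $u(x)$ is nonincreasing for $x\ge L$. As $\mu(L)\ge0$, it follows that $(\yb-L)u\le\mu$; for $\yb<L$ this is trivial. Using $u\le1/(4c)<0.262$,
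\[
0.46\,\sigma^2u\le(\yb-y_*)u\le\mu+0.03,\qquad\text{so}\qquad\sigma^2u<2.4\,\mu .
\]
But $6cq\ge6c\mu^2>2.5\,\mu$. Thus $q>\sigma^2u/(6c)=\sigma^2bu$, contradicting \eqref{fail}.

\medskip
\noindent{\bf Step 5: $I_-\le0$.} The function $-(\log g_-)'=k-m/(2n)$ is convex and vanishes at $0$. If $k(y_*)\le m_*$, it is nonpositive on $[0,y_*]$, and Step 3 applies. Suppose instead that $k(y_*)>m_*$. We show that $\E\Psi\le0$, which by Step 0 contradicts \eqref{fail}. Convexity gives
\begin{equation}\label{conv}
\begin{gathered}
g_-\text{ decreases on }[y_*,\infty),\qquad g_-(y_*-\delta)\ge g_-(y_*+\delta)\quad(0\le\delta\le y_*),\\
k(y)\ge m_*\,y/y_*\quad(y\ge y_*).
\end{gathered}
\end{equation}

Use the variable $v=\log\frac n{1-n}$, for which $dv/dy=m/n<1$ and $v(y_*)=0$. Its density is $G(v)e^{-v/2}$, where $G=g_-\,n/m$ is decreasing for $v\ge0$. At $v=2$ we have $\Psi<-0.35+2a^2<0$, and $\Psi>v-3$ everywhere. So the zero $v_1$ of $\Psi$ lies in $(2,3)$. Differentiating in $t$ verifies the identity
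\[
\int_{2\log t}^\infty(\Psi-2a^2)e^{-v/2}dv=\mathcal I(t):=\frac{2\log(1+t^2)}t-\frac12\arctan\frac1t-\frac{3t}{2(1+t^2)} .
\]
In particular,
\[
\mathcal I(1)=2\log2-\frac\pi8-\frac34<0.244,\qquad
\mathcal I\Big(\frac1{\sqrt3}\Big)=2\sqrt3\log\frac43-\frac\pi6-\frac{3\sqrt3}8<-0.17 .
\]

{\em Case $y_*\le5$.} For $v\ge3$ we have $y\ge y_*+3$, so \eqref{conv} gives $k\ge0.46\cdot1.6>0.73$. Since $G=p\,e^{v/2}\,n/m$, it follows that $d\log G/dv\le-0.23$ there. Discard the region $v<0$, where $\Psi<0$. The crossing rule, together with this extra decay and $\Psi>v-3$, gives
\begin{align*}
\frac{\E\Psi}{G(v_1)}&\le\mathcal I(1)+4a^2-\int_3^\infty(v-3)e^{-v/2}\big(1-e^{-0.23(v-3)}\big)\,dv\\
&<0.244+0.179-e^{-3/2}\big(4-0.73^{-2}\big)<0.423-0.47<0 .
\end{align*}

{\em Case $y_*>5$.} Now $a<1/\cosh5<1/74$. On $[y_*-2,y_*]$ we have $dv/dy\ge\tanh\frac32>0.9$, so this interval covers $v\in[-\log3,0]$. On it, \eqref{conv} gives $g_-\ge g_-(y_*+2)$. Also $v(y_*+2)\le2<v_1$, and $n/m$ is decreasing. Hence $G\ge G(v_1)$ on $[-\log3,v_1]$. Discarding $v<-\log3$ and using the crossing rule,
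\[
\frac{\E\Psi}{G(v_1)}\le\mathcal I\Big(\frac1{\sqrt3}\Big)+4\sqrt3\,a^2<0 .
\]
So $I_-\le0$. Together with Step 4 this proves (B). \qed

\section{The integral inequality \eqref{ref}}

The proof uses the cut criterion for convex order \cite{KNo}.

\begin{lemma}\label{lem:int}
Let $0\le a<a_0$. Put $r_a(n)=n\,r_0(n)/\sqrt{n^2-a^2}$ for $a<n\le\frac12$, and $r_a(n)=0$ for $n\le a$. With $W=n(1-n)$, we have $\int_0^{1/2}r_a\,j_X(W)\,dn\le0$ for all $X\ge0$.
\end{lemma}

\begin{proof}
Let $R(n)=\int_0^nr_a$. For $n>a$,
\[
R(n)=\int_0^{\sqrt{n^2-a^2}}r_0\big(\sqrt{t^2+a^2}\big)\,dt .
\]
The function $r_0$ increases on $[0,\frac14]$, so $R\le nr_a$ there. On $[\frac14,\frac12]$, $r_a$ decreases, and therefore so does $nr_a-R$. Thus $R(n)/n$ starts from $0$, increases, and then possibly decreases. Consequently $C(n)=R(n)-2nR(\frac12)$ vanishes at both endpoints, is nonpositive before some $n_0$, and is nonnegative after it.

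Use \eqref{jzero}, integrate by parts, and recall that $|j_X'(W)|$ decreases in $n$. This gives
\[
\int_0^{1/2}r_aj_X\,dn=\int_0^{1/2}C\,|j_X'(W)|\,W'dn\le|j_X'(W(n_0))|\int_0^{1/2}CW'dn .
\]
The last integral equals $\frac16\int_0^{1/2}r_a(1-6W)\,dn$. It remains to show that this is negative.

Put $H=r_0(1-6W)$. Since $r_0=\frac12W^{1/2}(1+W')$, we find
\[
\int_0^{1/2}H\,dn=\frac1{240}-\frac\pi{256}<-0.008 .
\]
On $[a_0,\frac12]$ we have $H\le0$, so $r_a(1-6W)\le H$. On $[0,a_0]$ the function $H/\sqrt n$ is decreasing with values in $[0,1]$. Moreover $H$ decreases on $[\frac1{15},a_0]$, because there
\[
\frac{H'}H=\frac1{2n}-\frac3{2(1-n)}-\frac{6(1-2n)}{1-6W}\le\frac{15}2-\frac32-6=0 .
\]
Hence $H(n)\le H(t)+(15^{-1/2}-\sqrt t)_+$ whenever $0\le t\le n\le a_0$. Substituting $n=\sqrt{t^2+a^2}$,
\[
\int_a^{a_0}r_a(1-6W)\,dn\le\int_0^{a_0}H\,dt+\frac{15^{-3/2}}3<\int_0^{a_0}H\,dt+0.006 .
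\]
Adding the two ranges gives $\int_0^{1/2}r_a(1-6W)\,dn<-0.002$.
\end{proof}

\section{Proof of Lemma \ref{lem:max}}\label{app:max}

Let $(\mb,Q)$ maximize $\cP$. Since $\cP\le\cR$ and $\A=\A_*^{\RS}$, it also maximizes $\cR$, and $\cP=\cR$ at this point.

{\em The self-overlap is interior.} Let $\eta$ be the binary entropy. The Gibbs variational principle gives
\begin{equation}\label{gibbs}
\phi(y,\ell)-\ell x\ge\eta(x)+x\log(2\cosh y),\qquad x\in[0,1].
\end{equation}
Taking $\alpha=0$ in \eqref{control} yields $\cP(\mb,x)\ge\cP(\mb,0)+\eta(x)-Cx$, with $C$ independent of $x$.

For the other endpoint, extend a given $\zeta$ on $[0,x]$ by $1$ on $[x,1]$. Letting $\ell\to\infty$ bounds $\cP(\mb,1)$ from above by the Ising functional of this extension. The Ising solution at time $x$ is $\log(2\cosh y)+\beta^2(1-x)/2$. Use its optimal control in \eqref{control}, together with \eqref{gibbs}. The mean of $\log(2\cosh)$ at the end of the controlled path is bounded uniformly in $\zeta$ and $x$, so $\cP(\mb,x)\ge\cP(\mb,1)+\eta(x)-C(1-x)$. Since $\eta$ has infinite slope at both endpoints, $0<Q<1$.

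{\em The RS minimizer.} The function $F(\mb,Q;\zeta_q,\ell)$ is continuously differentiable, and it is coercive in $\ell$ locally uniformly in $(\mb,Q)$. So it has a minimizer $(q,\ell)$. With single-spin averages taken at $\lambda=\ell+\beta^2(Q-q)/2$,
\[
\partial_\ell F=\E\langle s^2\rangle-Q,\qquad\partial_qF=\frac{\beta^2}2\big(q-\E m^2\big).
\]
The first derivative vanishes. The endpoint $q=Q$ is then excluded, because there $\partial_qF=\frac{\beta^2}2\E V>0$. At $q=0$, the condition $\partial_qF\ge0$ forces $\E m^2=0$. So $q=\E m^2$ in every case.

The minimizer is unique. Suppose $(q',\ell')$ is another, and let $\alpha$ be the optimal control for the midpoint of $(\zeta_q,\ell)$ and $(\zeta_{q'},\ell')$. The value of $F$ at the midpoint is at least $\cP=\cR$. The function $\phi$ is strictly convex on $\mathbb R^2$. So \eqref{control}, applied with $\alpha$ to both minimizers, forces $\ell=\ell'$ and $\int_q^{q'}\alpha_t\,dt=0$ almost surely. The martingale $\alpha$ has strictly increasing quadratic variation, because $\partial_y^2\Phi>0$. Hence $q=q'$.

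{\em Stationarity.} Parametrize the minimization by $(q/Q,\ell)$. By uniqueness and the envelope theorem, $\cR$ is differentiable at $(\mb,Q)$, with
\[
\partial_{\mb}\cR=\beta J_0(\E m-\mb),\qquad\partial_Q\cR=\beta KQ-\beta D-\ell .
\]
Both derivatives vanish at the maximum. If $J_0=0$, the parameter $\mb$ plays no role and we set $\mb=\E m$. Thus $(\mb,Q,q)$ satisfies \eqref{sc}, and its value is $\cR(\mb,Q)=\cP(\mb,Q)=\A$. \qed

\end{document}
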